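\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
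\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sq}{\mathsf v}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sM}{\mathsf M}
\newcommand{\hH}{\widehat{\mathcal H}(Q,\varrho)}
\newcommand{\tH}{\widetilde{\mathcal H}(Q,\varrho)}
\newcommand{\hR}{\widehat{\mathbf R}^\imath}
\newcommand{\tR}{\widetilde{\mathbf R}^\imath}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[Dual canonical bases via quiver Grassmannians]
{Dual canonical bases of $\imath$quantum groups via quiver Grassmannians}
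\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 16G20.}
\keywords{dual canonical bases, $\imath$quantum groups, Hall algebras,
quiver varieties, quiver Grassmannians}

\begin{abstract}
Lu and Pan proved that the dual canonical basis of an $\imath$Hall algebra of
type ADE agrees with the basis dual to the intersection cohomology complexes on
the associated quiver varieties. We give a short proof. Counting points in the
fibres of the quiver varieties defines a homomorphism from the $\imath$Hall
algebra to a quantum torus. Since these fibres have pure cohomology, the Hall
basis is thereby identified with the basis given by taking stalks. The equality
of the two dual canonical bases, the equality of the integral forms, and the
positivity of the transition matrix follow together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

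\subsection{Background}

A Dynkin $\imath$quiver is a quiver $Q$ of type ADE with an involution
$\varrho$. It determines a quasi-split universal $\imath$quantum group $\tUi$.
The Drinfeld double quantum group is the case in which $\varrho$ exchanges two
copies of one quiver.

Lu and Wang \cite{LW19} realized $\tUi$ as an $\imath$Hall algebra $\tH$,
extending work of Ringel \cite{Rin90} and Bridgeland \cite{Br13}. In \cite{LW21}
they realized it as the quantum Grothendieck ring $\tR$ of
Nakajima--Keller--Scherotzke (NKS) quiver varieties, extending work of
Hernandez--Leclerc \cite{HL15} and Qin \cite{Qin}. The resulting isomorphism
$\tO:\tH\to\tR$ is the localization of an isomorphism $\hO:\hH\to\hR$ between the
versions in which the Cartan generators are not inverted.

Each side has a bar-invariant basis. The \emph{dual IC basis} of $\hR$ is dual to
the intersection cohomology complexes of the strata. The \emph{dual canonical
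basis} of $\hH$ was obtained by Lu and Pan \cite{LP25} from a rescaled Hall basis
by Lusztig's Lemma. Their main theorem in \cite{LP26} is that $\tO$ matches the
two bases.

The proof in \cite{LP26} follows Lusztig's treatment of $\mathbf U^+$
\cite[\S9]{Lus90}. It builds an algebra of formal Frobenius traces and applies
Gabber's purity theorem to IC complexes in positive characteristic. To reach
$\tR$, which is defined in characteristic zero, it repeats the construction on
the locus of Gorenstein projective modules, changes the characteristic there, and
returns by extending a reduction theorem of Scherotzke and Sibilla \cite{SS16}.
The equality of the integral forms and the positivity of the transition matrix
have separate proofs.

Among related results, Hernandez and Leclerc \cite{HL15} compared derived Hall
algebras with quantum Grothendieck rings, and Fang, Lan and Xiao \cite{FLX}
realized Bridgeland's algebra by perverse sheaves. An algebraic construction of
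the dual canonical basis in all finite types is given in \cite{CLPRW}; it relies
on the work of Lu and Pan for the comparison with geometry.

\subsection{Goal}

We aim to prove the theorem of Lu and Pan by computing $\hO$ directly on the Hall
basis. We test a Hall basis element against the direct images of the constant
sheaves on the smooth quiver varieties. Their stalks are cohomology groups of
quiver Grassmannians, so the comparison reduces to an elementary count of
submodules. All sheaves in this paper live on complex varieties. We use neither
the Gorenstein projective locus nor the canonical basis of $\mathbf U^+$.

\subsection{Main results}

The rescaled Hall basis $\{\fU_p\}$ and the dual canonical basis $\{\fL_p\}$ of
$\hH$ are indexed by pairs $p=(\alpha,\lambda)$, each of which gives a module
$M_p=\K_\alpha\oplus M(\lambda)$ over the $\imath$quiver algebra. The module
varieties of this algebra are divided into strata $\fS_a$. Let $\cl(a)$ be the IC
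complex of $\fS_a$, let $\{L(a)\}$ be the dual IC basis, and let $\fS_{a_p}$ be
the stratum containing $M_p$.

\begin{mainthm}\label{thm:A}
The map $p\mapsto a_p$ is a bijection onto the set of labels of strata, and
\[
\hO(\fU_p)=\sum_b\Big(\sum_n\dim\mathcal H^n(\cl(b))_{M_p}\;
v^{\,n+\dim\fS_{a_p}}\Big)L(b).
\]
\end{mainthm}

The support condition for IC complexes then gives the comparison theorem.

\begin{mainthm}[{Lu--Pan \cite[Theorem B]{LP26}}]\label{thm:B}
For every Dynkin $\imath$quiver we have $\hO(\fL_p)=L(a_p)$. Both $\hO$ and $\tO$
map the dual canonical basis onto the dual IC basis.
\end{mainthm}

\begin{maincor}[{Lu--Pan \cite[Theorems A and D]{LP26}}]\label{cor:C}
Both $\hO$ and $\tO$ identify the integral forms over $\Z[v^{\pm1/2}]$, and
$\fU_p\in\fL_p+\sum_{p\prec r}v^{-1}\N[v^{-1}]\,\fL_r$.
\end{maincor}

The main step is Lemma~\ref{lem:count}: the generating function of the numbers of
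points in the fibres over a module $M$ is multiplicative for the Hall product.
The fibres have pure cohomology, so a theorem of Katz \cite{Ka08} replaces
numbers of points by Poincar\'e polynomials. That theorem is our only link between
finite fields and $\C$.

Several ingredients are borrowed. The generating function of the Poincar\'e
polynomials of the fibres is Nakajima's $(q,t)$-character \cite{Na04}; see also
\cite{VV}. The description of fibres as Grassmannians comes from
\cite{Lus98,ST11,KS16}, and their purity is proved by the standard contraction
argument \cite{Sl80,Na94}. Our count amounts to pulling back to stable modules and
applying Reineke's integration map \cite{Re03}. Quantum cluster characters give
similar homomorphisms on other Hall algebras \cite{BR15,FPZ}. The use of the
bar-involution to fix a power of $v$ in \S\ref{subsec:compare} is taken from
\cite[\S5.2]{LP26}.

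\subsection{Organization}

Sections \ref{sec:Hall} and \ref{sec:NKS} recall the two algebras and describe
the fibres and the stalks. The main results are proved in \S\ref{sec:main}, in
the setting of \cite{LP26}. For some $\imath$quivers, \cite{LW21} establishes that
setting only under a technical hypothesis. In \S\ref{sec:hyp}, which is separate
from the comparison argument, we show that no hypothesis is needed.

\section{$\imath$Quiver algebras and $\imath$Hall algebras}\label{sec:Hall}

In this section we collect the definitions and results needed from
\cite{LW19,LP25}. All modules are finite-dimensional.

\subsection{The $\imath$quiver algebra}

Fix a Dynkin $\imath$quiver $(Q,\varrho)$ with vertex set $\I$. Let
$\langle-,-\rangle$ be the Euler form of $Q$ on $\Z^\I$, let $(-,-)$ be its
symmetrization, and put $\bw\cdot\bw'=\sum_i\bw_i\bw'_i$.

The $\imath$quiver algebra $\Lambda$ over a field $k$ is obtained from $kQ$ by
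adding arrows $\varepsilon_i:i\to\varrho i$ for $i\in\I$. The relations are
$\varepsilon_{\varrho i}\varepsilon_i=0$, and
$\varepsilon_jh=\varrho(h)\varepsilon_i$ for each arrow $h:i\to j$ of $Q$. We
regard $kQ$-modules as $\Lambda$-modules on which the $\varepsilon_i$ vanish. Let
$S_i$ be the simple module at $i$. Let $\K_i$ be the two-dimensional module on
which $\varepsilon_i\ne0$. It has top $S_i$, socle $S_{\varrho i}$, and projective
dimension at most one.

Let $\mathfrak P$ be the set of $\N$-valued functions on the positive roots. For
$\lambda\in\mathfrak P$, let $M(\lambda)$ be the $kQ$-module in which the
indecomposable of dimension vector $\beta$ has multiplicity $\lambda(\beta)$. For
$p=(\alpha,\lambda)\in\N^\I\times\mathfrak P$ put
\[
\K_\alpha=\bigoplus_i\K_i^{\oplus\alpha_i},\qquad
M_p=\K_\alpha\oplus M(\lambda),\qquad \bw_p=\dimv M_p.
\]

\subsection{Generic $\imath$Hall algebras}

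Let $k=\F_q$ and $\sq=\sqrt q$. The twisted Hall algebra of $\Lambda$ has the
isomorphism classes of modules as a basis, with product
\[
[M]*[N]=\sq^{\langle\dimv M,\dimv N\rangle}\sum_{[L]}
\frac{|\Ext^1_\Lambda(M,N)_L|}{|\Hom_\Lambda(M,N)|}\,[L].
\]
The $\imath$Hall algebra over $\F_q$ is obtained by imposing the relations
\begin{equation}\label{eq:ideal}
[L]=[K\oplus M]\quad\text{if $0\to K\to L\to M\to0$ is exact and
$\operatorname{proj.dim}K\le1$},
\end{equation}
and inverting the classes of all such $K$. This is the definition of \cite{LW19};
the same algebra is presented slightly differently in \cite{LP26}.

\begin{proposition}[{\cite{LW19}; see also \cite[\S3]{LP25}}]
The classes $[M_p]$ are linearly independent. The product
$[\K_\alpha]*[M(\lambda)]$ equals $[M_{(\alpha,\lambda)}]$ times a power of $\sq$
whose exponent does not depend on $q$. There are Laurent polynomials $g_{pp'}^r$
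with integer coefficients such that, for all $q$,
\begin{equation}\label{eq:Hallpoly}
[M_p]*[M_{p'}]=\sq^{\langle\bw_p,\bw_{p'}\rangle}\sum_r g_{pp'}^r(q)\,[M_r].
\end{equation}
\end{proposition}

The references give Laurent polynomials in $\sq$. These are even, because the
untwisted structure constants are rational for every $q$.

The generic algebra $\hH$ has a $\Q(v^{1/2})$-basis $\{\fm_p\}$, with the product
obtained from \eqref{eq:Hallpoly} by replacing $[M_p],\sq,q$ by $\fm_p,v,v^2$. It
is graded by $\deg\fm_p=\bw_p$. Write $\fu_\lambda$, $\fu_i$, $\K_\alpha$, $\K_i$
for the elements attached to the modules $M(\lambda)$, $S_i$, $\K_\alpha$, $\K_i$.
The $\fu_i$ and $\K_i$ generate $\hH$, and inverting the $\K_i$ gives $\tH$.

\subsection{Dual canonical bases}

The bar-involution of $\hH$ is the anti-involution that sends $v^{1/2}$ to
$v^{-1/2}$ and fixes $v^{-1/2}\fu_i$ and $\K_i$. For homogeneous $u$ put
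$\K_\alpha\diamond u=v^{\frac12(\alpha-\varrho\alpha,\,\deg u)}\K_\alpha*u$. The
rescaled Hall basis is
\[
\fU_{(\alpha,\lambda)}=v^{-\dim\End M(\lambda)+
\frac12\langle\dimv M(\lambda),\dimv M(\lambda)\rangle}\,
\K_\alpha\diamond\fu_\lambda .
\]
In particular $\fU_p\in v^{\frac12\Z}\fm_p$.

\begin{theorem}[{\cite[Theorem A]{LP25}}]\label{thm:dCB}
For each $p$ there is a unique bar-invariant element
$\fL_p\in\fU_p+\sum_r v^{-1}\Z[v^{-1}]\,\fU_r$. Only indices $r$ with $p\prec r$
occur in the sum, for a certain partial order $\prec$.
\end{theorem}

We shall not need the definition of $\prec$. The $\fL_p$ form the dual canonical
basis of $\hH$. That of $\tH$ is
$\{\K_\alpha\diamond\fL_{(0,\lambda)}\mid\alpha\in\Z^\I,\lambda\in\mathfrak P\}$.
Equivalently, one multiplies the $\fL_p$ by monomials in the $\K_i^{-1}$ and
restores bar-invariance by a power of $v^{1/2}$. In both algebras the Hall basis
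and the dual canonical basis have the same span over $\Z[v^{\pm1/2}]$, called the
integral form.

\section{NKS quiver varieties for $\imath$quivers}\label{sec:NKS}

In this section we recall the geometric side and record three lemmas on fibres
and stalks. The ground field is $\C$ unless we say otherwise.

\subsection{NKS categories}

Start from the Auslander--Reiten quiver of the orbit category
$\mathcal D^b(\C Q)/\Sigma\widehat\varrho$, with translation $\tau$. For each
$i\in\I$ add a \emph{frozen} vertex $\sigma S_i$ and arrows
$\tau S_i\to\sigma S_i\to S_i$. Call the resulting quiver $\Gamma$. Each arrow
$h:y\to x$ with $x$ non-frozen has a companion $\bar h:\tau x\to y$, and
$h\mapsto\bar h$ is injective.

We view the regular NKS category as an algebra $R$. An $R$-module $X$ consists of
vector spaces $X_z$ for $z\in\Gamma_0$ and maps $X_h:X_x\to X_y$ for the arrows
$h:y\to x$, subject to the mesh relations
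\[
\sum_{h:y\to x}X_{\bar h}X_h=0\qquad\text{for every non-frozen }x.
\]
Let $e$ be the sum of the frozen idempotents, and let $\cp=R/ReR$. A module is
\emph{stable} if it has no nonzero submodule killed by $e$. Submodules and
extensions of stable modules are stable. For an $eRe$-module $M$ put
\[
\widehat M=\Hom_{eRe}(eR,M),\qquad \ell(M)=\dimv Re\widehat M,\qquad
C(M)=\widehat M/Re\widehat M .
\]
The functor $M\mapsto\widehat M$ is right adjoint to $X\mapsto eX$, the module
$\widehat M$ is stable, and $e\widehat M=M$. In \cite{Sch19} the modules
$\widehat M$, $Re\widehat M$, $C(M)$ are written $K_RM$, $K_{LR}M$, $CK(M)$. These
definitions make sense over any field.

\begin{proposition}\label{prop:NKS}
The following hold over $\C$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem A]{LW21}, \cite[\S2]{SS16})} The algebra $R$ is
finite-dimensional, and $eRe\cong\Lambda$ with $\sigma S_i$ corresponding to $i$.
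The functor $X\mapsto eX$ is an equivalence from projective $R$-modules to
Gorenstein projective $\Lambda$-modules.
\item[(b)] \textup{(\cite[\S4]{Sch19}, \cite[\S2]{SS16})} The $\cp$-module $C(M)$
is projective and injective, and its isomorphism class depends only on $\ell(M)$.
The module $C(S_i)$ is the indecomposable injective at the vertex $S_i$.
\end{enumerate}
\end{proposition}

The quiver is taken to be connected in \cite{Sch19}. This is no restriction: two
components exchanged by $\varrho$ give the NKS category attached to one of them
and the functor $\Sigma^2$. From (a) we use only that $R$ is finite-dimensional
and that
\begin{equation}\label{eq:Gor}
eRe\cong\Lambda,\qquad \widehat\Lambda=Re,\qquad
\Ext^1_\Lambda(eR,\Lambda)=\Ext^2_\Lambda(eR,\Lambda)=0.
\end{equation}

\subsection{NKS quiver varieties and their fibres}

Write $a=(\bv_a,\bw_a)$ for the non-frozen and frozen parts of
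$a\in\Z^{\Gamma_0}$, and order such vectors componentwise. The bilinear form $d$
of \cite[\S4.4]{LP26}, written out, is
\[
d(a,b)=\sum_{h:y\to x}a_xb_y-\sum_{x\text{ non-frozen}}a_x(b_x+b_{\tau x}),
\]
where the first sum is over all arrows of $\Gamma$.

Let $\cm(a)$ be the variety of stable $R$-modules of dimension vector $a$, modulo
base change at the non-frozen vertices. It is smooth of pure dimension $d(a,a)$,
and
\[
\pi:\cm(a)\longrightarrow\rep(\bw_a,\Lambda),\qquad X\longmapsto eX,
\]
is proper. Put $\fS_a=\{M\in\rep(\bw_a,\Lambda)\mid\ell(M)=a\}$, and call $a$ a
\emph{label} if $\fS_a\ne\emptyset$. In that case the stratum $\fS_a$ is locally
closed and smooth of pure dimension $d(a,a)$. For these facts see
\cite[\S3]{Sch19} and \cite[\S3]{LW21}. In \cite{LP26} the labels are called
strongly $l$-dominant pairs, and $\fS_a$ is written
$\cm_0^{\mathrm{reg}}(\bv_a,\bw_a)$.

If $\dimv M=\bw_a$, let $F_a(M)$ be the Grassmannian of submodules of $\widehat M$
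of dimension vector $a$. Otherwise put $F_a(M)=\emptyset$. These submodules
contain $e\widehat M$, so
\begin{equation}\label{eq:Gr}
F_a(M)\cong\Gr_{a-\ell(M)}(C(M)).
\end{equation}

\begin{lemma}[cf.\ \cite{Lus98,KS16}]\label{lem:fibre}
Over any field, consider pairs $(X,\iota)$, where $X$ is stable of dimension
vector $a$ and $\iota:eX\to M$ is an isomorphism. They have no nontrivial
automorphisms and are classified by the points of $F_a(M)$. Over $\C$, this gives a
homeomorphism from $\cm(a)$ to $\{(M,X)\mid X\in F_a(M)\}$ over
$\rep(\bw_a,\Lambda)$.
\end{lemma}

\begin{proof}
By adjunction, $\iota$ extends uniquely to a map $X\to\widehat M$. Its kernel is
killed by $e$, so it is zero. This proves the first assertion. Over $\C$, taking
the image of $X$ in $\Hom_\C(eR,\C^{\bw_a})$ defines a bijective morphism between
the two varieties. It is proper because $\pi$ is, so it is a homeomorphism.
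\end{proof}

\begin{lemma}\label{lem:pure}
The Hodge structure on $H^n(F_a(M))$ is pure of weight $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gr} and Proposition~\ref{prop:NKS}(b), it suffices to treat
$\Gr_{\bv}(I)$ for an injective $\cp$-module $I$. Let $W$ be the socle of $I$.
Attach a frozen vertex $\sigma x$ to \emph{every} non-frozen vertex $x$, and put
the space $W_x$ there. Let $Y$ be the corresponding NKS variety with non-frozen
dimension vector $\bv$. It is smooth, and proper over the affine quotient $Y_0$
\cite[Theorems 3.2 and 3.5]{Sch19}.

Scaling all arrows gives actions of $\C^\times$ on $Y$ and $Y_0$, and contracts
$Y_0$ to a point $0$. Hence restriction to the fibre $Y^0$ over $0$ is an
isomorphism $H^n(Y)\to H^n(Y^0)$ \cite[\S4.3]{Sl80}. The weights of the source are
at least $n$, since $Y$ is smooth. Those of the target are at most $n$, since
$Y^0$ is proper \cite[8.2.4]{De74}. So $H^n(Y^0)$ is pure of weight $n$.

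It remains to identify $Y^0$. On a module in $Y^0$, every path of positive length
between frozen vertices acts by zero, since its matrix entries are homogeneous
invariant functions. The images of the maps leaving $W$ therefore generate a
submodule with no frozen part, and these maps vanish by stability. Conversely, if
they vanish, the non-frozen part $V$ is a $\cp$-module. It is nilpotent, because
$\cp$ is graded and finite-dimensional, so the module lies over $0$.

Thus $Y^0$ classifies $\cp$-modules $V$ with a graded linear map $V\to W$ whose
kernel contains no nonzero submodule. Composition with a fixed graded projection
$I\to W$ identifies $\Hom_\cp(V,I)$ with the space of graded linear maps
$V\to W$, and the condition says that $V\to I$ is injective. We obtain a bijective
morphism $\Gr_\bv(I)\to Y^0$ of proper varieties. It is a homeomorphism, so it
induces an isomorphism of mixed Hodge structures.
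\end{proof}

\subsection{Quantum Grothendieck rings}

For a label $a$, let $\cl(a)=\IC(\fS_a)$, with constant coefficients. For any $a$,
let $\pi(a)=\pi_!\C_{\cm(a)}[d(a,a)]$. Write $v^{-n}\cf$ for $\cf[n]$. The
construction of the ring in \cite{LW21}, as recalled in \cite[\S4.4]{LP26}, rests
on two formulas. The first is the decomposition
\begin{equation}\label{eq:decomp}
\pi(a)\cong\bigoplus_{b\le a,\ \bw_b=\bw_a}m_{ab}\,\cl(b).
\end{equation}
Here $m_{ab}\in\N[v^{\pm1}]$ is invariant under $v\mapsto v^{-1}$, and $m_{aa}=1$
if $a$ is a label. So the $\pi(a)$ with $\bw_a=\bw$ span the free
$\Z[v^{\pm1}]$-module $K_\bw$ on the $\cl(b)$ with $\bw_b=\bw$.

Let $\Res_{\bw,\bw'}$ be the following functor. Restrict a complex on
$\rep(\bw+\bw',\Lambda)$ to the modules preserving a fixed graded subspace of
dimension $\bw'$. Then take the direct image with compact support to
$\rep(\bw,\Lambda)\times\rep(\bw',\Lambda)$. The first factor records the
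quotient, as in the Hall product and in \cite[\S5.2]{LP26}. The second formula is
\begin{equation}\label{eq:Res}
\Res_{\bw,\bw'}\pi(c)\cong
\bigoplus_{a+b=c,\ \bw_a=\bw}v^{d(a,b)-d(b,a)}\,\pi(a)\boxtimes\pi(b);
\end{equation}
see \cite[Lemma 4.1]{VV} and \cite[Proposition 4.8]{SS16}.

The quantum Grothendieck ring is
$\hR=\bigoplus_\bw\Hom_{\Z[v^{\pm1}]}(K_\bw,\Q(v^{1/2}))$, with the product dual to
$v^{\frac12(\langle\bw,\bw'\rangle-\langle\bw',\bw\rangle)}\Res_{\bw,\bw'}$. The
dual IC basis $\{L(a)\}$ is dual to $\{\cl(a)\}$. The bar-involution fixes each
$L(a)$ and sends $v^{1/2}$ to $v^{-1/2}$.

Let $\bv^i$ be the dimension vector of the indecomposable injective $\cp$-module
at the vertex $S_i$, and put $\kappa_i=(\bv^{\varrho i},\dimv\K_i)$. The
isomorphism in our main results is the following one, normalized as in
\cite[\S5.1]{LP26}.

\begin{theorem}[\cite{LW19,LW21}]\label{thm:Omega}
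There is an algebra isomorphism $\hO:\hH\to\hR$ with
$\hO(\fu_i)=v^{1/2}L(0,\dimv S_i)$ and $\hO(\K_i)=L(\kappa_i)$.
\end{theorem}

Inverting the $L(\kappa_i)$ gives $\tR$, and $\hO$ extends to $\tO:\tH\to\tR$. The
dual IC basis of $\tR$ is obtained by multiplying the $L(a)$ by monomials in the
$L(\kappa_i)^{-1}$ and restoring bar-invariance by a power of $v^{1/2}$. The
integral forms are the spans of the dual IC bases over $\Z[v^{\pm1/2}]$.

\subsection{Characters and stalks}\label{subsec:stalks}

Put
\[
\omega(a,b)=\langle\bw_a,\bw_b\rangle+2d(a,b)-2\,\bw_a\cdot\bw_b,\qquad
\nu(\bw)=\bw\cdot\bw-\tfrac12\langle\bw,\bw\rangle .
\]
Let $\ct$ be the quantum torus over $\Q(v^{1/2})$ with basis $T^a$
($a\in\Z^{\Gamma_0}$) and product
$T^aT^b=v^{\frac12(\omega(a,b)-\omega(b,a))}T^{a+b}$. Formula \eqref{eq:Res} says
that
\[
\chi:\hR\longrightarrow\ct,\qquad f\longmapsto\sum_a f(\pi(a))\,T^a,
\]
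is an algebra homomorphism. It is injective because the $\pi(a)$ span. Since
$\chi(L(b))=\sum_am_{ab}T^a$, it carries the bar-involution to the anti-involution
of $\ct$ that fixes every $T^a$ and inverts $v^{1/2}$. So the bar-involution of
$\hR$ reverses products. We shall also use the rescaled monomials
\begin{equation}\label{eq:t}
t^a=v^{-\frac12\omega(a,a)}T^a=v^{\nu(\bw_a)-d(a,a)}T^a,\qquad
t^at^b=v^{\omega(a,b)}t^{a+b}.
\end{equation}

For $M\in\rep(\bw,\Lambda)$ and a constructible complex $\cf$, put
\[
s_M(\cf)=\sum_n\dim\mathcal H^n(\cf)_M\,v^n .
\]
This defines an element $s_M\in\hR$ of degree $\bw$. Write
$P(Y)=\sum_n\dim H^n(Y)v^n$. Proper base change and Lemma~\ref{lem:fibre} give
$s_M(\pi(a))=v^{-d(a,a)}P(F_a(M))$, that is,
\begin{equation}\label{eq:chis}
\chi\big(v^{\nu(\bw)}s_M\big)=\sum_aP(F_a(M))\,t^a .
\end{equation}

\begin{lemma}\label{lem:standard}
For a label $a$, the element $\sM(a)=v^{d(a,a)}s_M$ does not depend on the choice
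of $M\in\fS_a$, and
\[
\sM(a)\in L(a)+\sum_{b:\ \dim\fS_b>\dim\fS_a}v^{-1}\N[v^{-1}]\,L(b).
\]
In particular, the $\sM(a)$ form a basis of $\hR$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:chis}, \eqref{eq:Gr} and
Proposition~\ref{prop:NKS}(b). The coefficient of $L(b)$ is
$v^{d(a,a)}s_M(\cl(b))$, which is $1$ for $b=a$. Suppose that $b\neq a$ and that
$\mathcal H^n(\cl(b))$ is nonzero at $M$. Then it is nonzero at every point of
$\fS_a$. Hence $\fS_a\subset\overline{\fS_b}\setminus\fS_b$, so
$\dim\fS_a<\dim\fS_b$. The support condition for IC complexes gives
$\dim\fS_a<-n$. Finally, each degree $\bw$ contains only finitely many labels.
\end{proof}

\section{Dual canonical bases via point counting}\label{sec:main}

In this section we count the points of the fibres and deduce the main results.

\subsection{Extensions of stable modules}

The first lemma is the usual computation behind the smoothness of quiver
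varieties; cf.\ \cite[\S3]{Na98}.

\begin{lemma}\label{lem:Euler}
Let $X,Y$ be $R$-modules over any field, of dimension vectors $a,b$. If $X$ is
stable, then
\[
\dim\Ext^1_R(X,Y)-\dim\Hom_R(X,Y)=d(a,b)-\bw_a\cdot\bw_b .
\]
\end{lemma}

\begin{proof}
Writing extensions as block triangular matrices identifies $\Hom_R(X,Y)$ and
$\Ext^1_R(X,Y)$ with the cohomology at the first two terms of
\[
\bigoplus_z\Hom(X_z,Y_z)\longrightarrow\bigoplus_{h:y\to x}\Hom(X_x,Y_y)
\xrightarrow{\ \delta\ }\bigoplus_{x\text{ non-frozen}}\Hom(X_x,Y_{\tau x}),
\]
where $\delta(\eta)_x=\sum_{h:y\to x}(Y_{\bar h}\eta_h+\eta_{\bar h}X_h)$. The
Euler characteristic of this complex is $\bw_a\cdot\bw_b-d(a,b)$, so we must show
that $\delta$ is onto.

By the trace pairing, a linear form vanishing on the image of $\delta$ is a family
of maps $\phi_x:Y_{\tau x}\to X_x$. Let $h:y\to x$ be an arrow with $x$
non-frozen, and put $g=\bar h$. Evaluate the form on $\delta(\eta)$, where
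$\eta_g$ is the only nonzero component of $\eta$. This gives $X_h\phi_x=0$ if $y$
is frozen, and $X_h\phi_x=-\phi_yY_{\bar g}$ otherwise. So the images of the
$\phi_x$ form a submodule of $X$ killed by $e$. By stability, $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $M,N$ be $eRe$-modules over $\F_q$. For every $c$,
\[
\sum_{[L]}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}\,|F_c(L)|
=\sum_{a+b=c}q^{\,d(a,b)-\bw_a\cdot\bw_b}\,|F_a(M)|\,|F_b(N)| .
\]
\end{lemma}

\begin{proof}
The mass of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes.
Consider the groupoid of stable $R$-modules $Z$ of dimension vector $c$ equipped
with an exact sequence
\[
0\longrightarrow N\longrightarrow eZ\longrightarrow M\longrightarrow0 .
\]
Isomorphisms are required to induce the identity on $M$ and $N$. We compute its
mass in two ways.

First fix an extension of $M$ by $N$, with middle term $L$. Its automorphism group
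is $\Hom(M,N)$. By Lemma~\ref{lem:fibre}, the objects with this extension class
form the quotient groupoid of the set $F_c(L)$ by that group. It has mass
$|F_c(L)|/|\Hom(M,N)|$. Summing over $\Ext^1(M,N)$ gives the left side.

Next, each $Z$ has exactly one submodule $Y$ such that $eY=N$ and $Z/Y$ is stable.
Indeed, $Y=\{z\in Z\mid eRz\subset N\}$ is the largest submodule with frozen part
$N$. So $Z/Y$ is stable, and for any smaller such submodule $Y'$ the nonzero
submodule $Y/Y'$ of $Z/Y'$ is killed by $e$. Thus $Z$ determines points
$X=Z/Y\in F_a(M)$ and $Y\in F_b(N)$ with $a+b=c$.

Conversely, every extension of such an $X$ by such a $Y$ is stable and gives an
object of our groupoid. The pairs in Lemma~\ref{lem:fibre} have no automorphisms,
so the objects with given $X$ and $Y$ form the groupoid of extensions of $X$ by
$Y$. Its mass is $|\Ext^1_R(X,Y)|/|\Hom_R(X,Y)|$. Lemma~\ref{lem:Euler} now gives
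the right side.
\end{proof}

\begin{lemma}\label{lem:K}
Work over a field for which \eqref{eq:Gor} holds, and let
$\operatorname{proj.dim}K\le1$. Then $\widehat K=Re\widehat K$. For every exact
sequence $0\to K\to L\to M\to0$ and every $a\in\Z^{\Gamma_0}$, we have
$F_{a+\ell(K)}(L)\cong F_a(M)$.
\end{lemma}

\begin{proof}
Apply $\Hom_\Lambda(eR,-)$ to a projective resolution $0\to P_1\to P_0\to K\to0$.
By \eqref{eq:Gor}, $\widehat K$ is a quotient of a sum of copies of $Re$, and
$\Ext^1_\Lambda(eR,K)=0$. So $\widehat K=Re\widehat K$, and
$0\to\widehat K\to\widehat L\to\widehat M\to0$ is exact. Every submodule of
$\widehat L$ that contains $e\widehat L$ contains $\widehat K$, which proves the
last assertion.
\end{proof}

\begin{proposition}\label{prop:chiq}
Suppose that \eqref{eq:Gor} holds over $\F_q$. Then
\[
\chi_q([M])=\sum_a|F_a(M)|\,t^a
\]
defines a homomorphism from the $\imath$Hall algebra over $\F_q$ to the quantum
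torus with product $t^at^b=\sq^{\omega(a,b)}t^{a+b}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:count}, multiplied by $\sq^{\langle\dimv M,\dimv N\rangle}$, says
that $\chi_q$ is multiplicative. By Lemma~\ref{lem:K}, it respects
\eqref{eq:ideal} and sends $[K]$ to the invertible element $t^{\ell(K)}$.
\end{proof}

\subsection{The Hall basis via stalks}

For a complex variety $Y$, let
$E(Y;x,y)=\sum_{n,i,j}(-1)^nh^{i,j}(H^n_c(Y))\,x^iy^j$. We use the following
theorem, which does not require the individual point counts to be polynomial.

\begin{theorem}[{Katz \cite[Theorem 6.1.2(1)]{Ka08}}]\label{thm:Katz}
Let $A\subset\C$ be a finitely generated subring, let $Y_1,\dots,Y_m$ be separated
$A$-schemes of finite type, and let $c_j\in\Z$. If $\sum_jc_j|Y_j(\F_q)|=0$ for
every homomorphism from $A$ to a finite field $\F_q$, then
$\sum_jc_jE(Y_{j,\C};x,y)=0$.
\end{theorem}

\begin{proposition}\label{prop:stalk}
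We have $\hO(\fm_p)=v^{\nu(\bw_p)}s_{M_p}$ for all $p$.
\end{proposition}

\begin{proof}
Define a linear map $\Theta:\hH\to\hR$ by $\Theta(\fm_p)=v^{\nu(\bw_p)}s_{M_p}$.
We show that it is multiplicative and agrees with $\hO$ on generators.

Fix $p,p'$, and consider the finitely many $M_r$ with $\bw_r\le\bw_p+\bw_{p'}$.
Choose a finitely generated subring $A\subset\C$ over which these modules and the
isomorphism $eRe\cong\Lambda$ are defined. By generic freeness, after inverting
one element of $A$ we may assume that $R$, the $M_r$ and the $\widehat M_r$ are
free over $A$, and that the following hold for every $A\to\F_q$:
\begin{itemize}
\item \eqref{eq:Gor} is true over $\F_q$;
\item each indecomposable $\C Q$-module involved reduces to a module with
one-dimensional endomorphism ring, so $M_r$ reduces to the module $M_r$ over
$\F_q$;
\item the formation of $\widehat M_r$ commutes with reduction.
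\end{itemize}
Indeed, each condition asks that finitely many matrices keep their ranks. The
Grassmannians $F_a(M_r)$ then have projective models over $A$ whose $\F_q$-points
are the ones counted by $\chi_q$.

Apply $\chi_q$ to \eqref{eq:Hallpoly} and take the coefficient of $t^c$. For every
$A\to\F_q$ we get
\[
\sum_rg_{pp'}^r(q)\,|F_c(M_r)|
=\sum_{a+b=c}q^{\,d(a,b)-\bw_a\cdot\bw_b}\,|F_a(M_p)|\,|F_b(M_{p'})| .
\]
After multiplication by a power of $q$, this is an integral linear relation among
point counts of products of Grassmannians and affine spaces. Apply
Theorem~\ref{thm:Katz} and put $x=y=-v$. The $E$-polynomial is multiplicative, the
affine line gives $v^2$, and $F_a(M_r)$ gives $P(F_a(M_r))$ by
Lemma~\ref{lem:pure}. Hence
\[
\sum_rg_{pp'}^r(v^2)\,P(F_c(M_r))
=\sum_{a+b=c}v^{2d(a,b)-2\bw_a\cdot\bw_b}\,P(F_a(M_p))\,P(F_b(M_{p'})).
\]
By \eqref{eq:t} and \eqref{eq:chis}, this says that
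$\chi\Theta(\fm_p*\fm_{p'})=\chi\Theta(\fm_p)\,\chi\Theta(\fm_{p'})$. As $\chi$ is
an injective homomorphism, $\Theta$ is multiplicative.

For $\bw=\dimv S_i$, the variety $\rep(\bw,\Lambda)$ is a point and
$\nu(\bw)=\frac12$. So $\Theta(\fu_i)=v^{1/2}L(0,\dimv S_i)$.

Let $\bw=\dimv\K_i$. If $\varrho i=i$, then $\rep(\bw,\Lambda)$ is the cone of
nilpotent $2\times2$ matrices and $\nu(\bw)=2$. If $\varrho i\ne i$, then $i$ and
$\varrho i$ are not adjacent in $Q$, so $\rep(\bw,\Lambda)$ is the union of the two
axes in $\C^2$ and $\nu(\bw)=1$. In both cases the orbit of $\K_i$ is open of
dimension $\nu(\bw)$. It lies in one stratum and misses the closures of the
others, so $\Theta(\K_i)=L(\ell(\K_i))$.

Finally, $\ell(\K_i)=\kappa_i$. Indeed, $\widehat\K_i=Re\widehat\K_i$ by
Lemma~\ref{lem:K}. So the image of $\widehat\K_i\to\widehat S_i$ is
$Re\widehat S_i$, the simple module at $\sigma S_i$. The kernel is
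$\widehat S_{\varrho i}$, whose non-frozen part has dimension vector
$\bv^{\varrho i}$ by Proposition~\ref{prop:NKS}(b).
\end{proof}

\subsection{Comparison of the two bases}\label{subsec:compare}

Both bar-involutions reverse products, and $\hO$ sends the bar-invariant
generators $v^{-1/2}\fu_i$ and $\K_i$ to bar-invariant elements. So $\hO$ commutes
with the bar-involutions.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $a_p=\ell(M_p)$. By Proposition~\ref{prop:stalk},
\[
\hO(\fU_p)=v^{n_p}\,\sM(a_p)\qquad\text{for some }n_p\in\tfrac12\Z .
\]
Since $\hO$ is bijective and the $\sM(a)$ form a basis, $p\mapsto a_p$ is a
bijection onto the set of labels.

Each of the bases $\{\fU_p\}$ and $\{\sM(a)\}$ is unitriangular with respect to a
bar-invariant basis, by Theorem~\ref{thm:dCB} and Lemma~\ref{lem:standard}. So in
each of them the matrix of the bar-involution has all diagonal entries equal to
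$1$. Rescaling a basis vector by $v^{n_p}$ multiplies its diagonal entry by
$v^{-2n_p}$. Hence $n_p=0$ and $\hO(\fU_p)=\sM(a_p)$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Inverting the unitriangular matrix in Lemma~\ref{lem:standard} gives
\[
L(a_p)\in\sM(a_p)+\sum_rv^{-1}\Z[v^{-1}]\,\sM(a_r).
\]
So $\hO^{-1}(L(a_p))$ is bar-invariant and lies in
$\fU_p+\sum_rv^{-1}\Z[v^{-1}]\,\fU_r$. By the uniqueness in
Theorem~\ref{thm:dCB}, it equals $\fL_p$. The bases of the two localizations are
obtained from these by the same rule, and $\hO(\K_i)=L(\kappa_i)$. So $\tO$
matches them as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The integral forms are spanned by the bases matched in Theorem~\ref{thm:B}.
Applying $\hO^{-1}$ to Lemma~\ref{lem:standard} gives
$\fU_p\in\fL_p+\sum_{r\ne p}v^{-1}\N[v^{-1}]\,\fL_r$. By Theorem~\ref{thm:dCB},
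only indices with $p\prec r$ occur.
\end{proof}

\begin{example}
Let $Q$ have one vertex, put $B=v^{-1/2}\fu_1$, and let $M_p=S_1\oplus S_1$. Then
$\fu_1*\fu_1=v^{-1}\fm_p+(v-v^{-1})\K_1$ and $\fU_p=v^{-2}\fm_p$. Hence
\[
\fL_p=B^2-\K_1,\qquad \fU_p=\fL_p+v^{-2}\K_1 .
\]
The module $M_p$ is the vertex of the cone of nilpotent $2\times2$ matrices. The
IC complex of this cone is $\C[2]$, and its stalk gives the coefficient $v^{-2}$,
as in Theorem~\ref{thm:A}.
\end{example}

\section{The geometric realization for all Dynkin $\imath$quivers}\label{sec:hyp}

Formula \eqref{eq:decomp} and Theorem~\ref{thm:Omega} are needed to state
Theorem~\ref{thm:B}. They are quoted without restriction in \cite{LP26}, and we
have used them in the same way. In \cite{LW21} they are unconditional for a list
of $\imath$quivers and depend on a technical hypothesis for the others. In this
section we prove them in general.

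\begin{proof}[Proof of \eqref{eq:decomp}]
As $M$ runs over a stratum $\fS_b$, the modules $\widehat M$, $Re\widehat M$ and
$C(M)$ have constant dimension, so they form vector bundles. All $C(M)$ are
isomorphic to one projective $\cp$-module $C$. By projectivity, an isomorphism
$C\to C(M)$ extends to a neighbourhood of $M$. By Lemma~\ref{lem:fibre} and
\eqref{eq:Gr}, the part of $\cm(a)$ over $\fS_b$ is therefore a fibre bundle with
fibre $\Gr_{a-b}(C)$ and structure group $\Aut_\cp(C)$. This group is connected, so
the cohomology sheaves of $\pi(a)$ are constant on $\fS_b$.

By the decomposition theorem \cite{BBD}, $\pi(a)$ is a sum of shifted simple
perverse sheaves. The cohomology sheaves of each summand are constant on every
connected component of every stratum. So each summand is a shift of $\IC(Z)$, with
constant coefficients, for such a component $Z$. Its graded multiplicity $m_{aZ}$
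is bar-invariant because $\pi(a)$ is self-dual.

By \eqref{eq:Gr}, $F_a(M)$ is empty unless $\ell(M)\le a$, and is a point if
$\ell(M)=a$. Since $\pi$ is proper, the closure of a stratum $\fS_c$ meets only
strata $\fS_b$ with $b\le c$. It also follows that only components
$Z\subset\fS_b$ with $b\le a$ occur in $\pi(a)$, and that $m_{aZ}=1$ for
$Z\subset\fS_a$.

It remains to show that $m_{aZ}$ has a common value $m_{ab}$ for all components
$Z$ of $\fS_b$. We prove this by induction on $a$, together with the claim that
$s_M(\cl(a))$ depends only on $\ell(M)$. Here $\cl(a)=0$ if $a$ is not a label.
For fixed $a$, use descending induction on $b<a$. Let $M\in Z\subset\fS_b$ and put
$s=v^{d(b,b)}s_M$. Then
\[
s(\pi(a))-\sum_{b<c<a}m_{ac}\,s(\cl(c))=m_{aZ}+s(\cl(a)).
\]
The left side does not depend on $M\in\fS_b$. On the right, the first term is
bar-invariant, and the second lies in $v^{-1}\Z[v^{-1}]$ by the support condition.
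So the left side determines both terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Omega}]
The proof of Proposition~\ref{prop:stalk} constructs a homomorphism $\Theta$ with
the required values on generators, without using Theorem~\ref{thm:Omega}. By
Lemma~\ref{lem:standard}, $\Theta$ is bijective provided that
\[
(\alpha,\lambda)\longmapsto\ell(M_{(\alpha,\lambda)})
=\ell(M(\lambda))+\sum_i\alpha_i\kappa_i
\]
is a bijection onto the set of labels. This follows from the classification of
$l$-dominant pairs, which does not involve sheaves. By
\cite[Proposition 4.2.3]{Qin} (see also \cite[\S9]{HL15}) and
\cite[Lemmas 6.10 and 6.13]{LW21}, every label lies in
$\ell(M(\lambda))+\sum_i\N\kappa_i$ for exactly one $\lambda$. The $\kappa_i$ are
linearly independent, because $\bv^i$ takes the value $\delta_{ij}$ at the vertex
given by the injective hull of $S_j$ over $\C Q$.
\end{proof}

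\end{document}
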